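# Strategic experimentation with general Lévy bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discounted game in which $N$ players experiment with risky arms of a common unknown type and observe each other's results. For every family of Lévy payoff processes and every prior with a finite mean, we prove that there is an essentially unique symmetric Markov perfect equilibrium. We characterize it by a nonlinear optimal stopping equation and find its limit as $N\to\infty$. For two types and arbitrary Lévy payoffs, we also determine the best perfect Bayesian equilibrium payoff in the frequent-action limit. This gives a necessary and sufficient condition for overcoming free-riding.

## 1. Introduction

Cohen and Solan [CS] solved the problem of one agent facing a safe arm and a Lévy arm of two possible types. They assumed that every jump is good news and left the general case open. Their problem underlies the theory of strategic experimentation, in which several players can free-ride on each other's information. That theory has two central questions.

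**What is the symmetric Markov equilibrium?** With discounting, existence and uniqueness are known for two types and particular processes:

- Brownian motion (Bolton and Harris [BH]);
- good-news Poisson processes (Keller, Rady and Cripps [KRC]; Keller and Rady [KR10]);
- bad-news Poisson processes [KR15].

Hörner, Klein and Rady [HKR] note an extension to the sum of the first two. Keller and Rady [KR20] allow Lévy payoffs and more than two types, but they remove discounting and add a free background signal.

**Can other equilibria overcome free-riding?** The strongest result I know is that of [HKR], for two types and Brownian motion plus a good-news Poisson process. As the period length vanishes, efficiency is attainable if the Brownian part is informative. Otherwise it is attainable exactly when belief jumps are small. Their theorems build on [CS] and exclude bad-news jumps, informative jump sizes, and the breakdown model of [KR15].

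This paper proves two new theorems.

- **Theorem 1** answers the first question, with discounting, for arbitrary Lévy payoffs and an arbitrary set of types. It covers, for example, Brownian payoffs with a Gaussian prior.
- **Theorem 3** answers the second question for two types and arbitrary Lévy payoffs, including two-sided jumps and infinite activity. The dividing line is Rogozin's regularity test for the log-likelihood ratio.

Proposition 2 gives the one-agent solution left open in [CS]. It is an application of known Wiener–Hopf ideas [KM, Mo]; see also [NPYZ].

The formula expressing the Markov strategy through its value goes back to [BH]. Punishment by waiting, and the Poisson version of the boundary condition (6), come from [HKR]. We also use the recursive method of [APS].

## 2. Model and results

### 2.1 Arbitrary priors

The type $\theta$ lies in a standard Borel space and has prior $\pi$. Under $P_\theta$, which is measurable in $\theta$, the risky payoff $X$ is a Lévy process with finite mean $\mu_\theta$ per unit time. The safe arm pays $\varrho$, and all payoffs are measured net of $\varrho$. Put $G=\mu_\theta-\varrho$. **Our only assumption is $E|G|<\infty$.**

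Let $(\mathcal F_t)$ be the usual augmentation of the filtration of $X$, and let $\pi_t$ be the posterior. Write $g(\pi)=E_\pi G$, $c=-g$, $g_t=g(\pi_t)$ and $c_t=-g_t$. There are $N\ge2$ players with discount rate $r>0$, and $q=r/N$.

Player $i$ devotes a fraction $k^i\in[0,1]$ of his time to his risky arm. The arms are independent given $\theta$, so pooled data arrive at speed $K=\sum_i k^i$. We index play by the amount $t$ of pooled data. Calendar time is then $\int_0^t ds/K_s$, with $1/0=\infty$. This is the time-change form of the standard model, in which the generator of the belief is multiplied by $K$.

A *strategy* is a progressive $[0,1]$-valued process. The payoff from a bounded stopping time $\sigma$ onward is
$$
J^i_\sigma=E\Big[\int_\sigma^\infty rD_{\sigma,t}\frac{k^i_t}{K_t}g_t\,dt\,\Big|\,\mathcal F_\sigma\Big],\qquad D_{\sigma,t}=\exp\Big(-r\int_\sigma^t\frac{ds}{K_s}\Big),
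$$
with $0/0=0$. A profile is an *equilibrium* if no player can gain at any $\sigma$. A *Markov perfect equilibrium* (MPE) is a profile of Borel functions of $\pi_t$ that is an equilibrium for every prior. Strategies here may use all past data, but they do not react to who produced them.

The average payoff of a planner who controls $n$ players is
$$
V_n(\pi)=\sup_\tau E_\pi\big[G(1-e^{-r\tau/n})\big].\tag{1}
$$
Indeed, $e^{rt/n}D_{0,t}$ is nonincreasing when $K\le n$. Hence every average payoff $E\int (r/n)D_{0,t}G\,dt$ is a mixture of the expectations in (1), over stopping times not exceeding the total amount of data collected.

**Theorem 1.**

(a) *The equation*
$$
u(\pi)=\sup_\tau E_\pi\int_0^\tau qe^{-qt}\min\{g_t,\;u(\pi_t)+Ng_t\}\,dt\tag{2}
$$
*has a unique nonnegative Borel solution $u=u_N$. It is the increasing limit of the iterates of the right side, started from $0$. The strategy*
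$$
\kappa^*=\min\Big\{1,\frac{u}{(N-1)c^+}\Big\}\qquad(\kappa^*=0\text{ where }u=0)
$$
*is a symmetric MPE with payoff $u$.*

(b) *Up to $dt\otimes dP$-null sets, every symmetric equilibrium, Markov or not, has continuation payoff $u(\pi_t)$, agrees with $\kappa^*$ where $u>0$, and generates no data where $u=0<c$.*

(c) *We have $V_1\le u_N\le V_N$. As $N\to\infty$, $u_N$ increases to*
$$
u_\infty(\pi)=\sup_\tau E_\pi\Big[G^+1_{\{\tau=\infty\}}-r\int_0^\tau c_t^+\,dt\Big].
$$
*This is strictly below the full-information payoff $EG^+$ if and only if $P(G>0\text{ and }g_t<0\text{ for some }t)>0$.*

Thus a member of a large population learns without delay, but fares as if he alone paid for all the exploration.

### 2.2 Two types

Now let $\theta\in\{0,1\}$, $\mu_0<\varrho<\mu_1$ and $p=P(\theta=1)$. We use the state variable
$$
x=\log\frac{p(\mu_1-\varrho)}{(1-p)(\varrho-\mu_0)}\in[-\infty,\infty].
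$$
Reweighting the prior and rescaling payoffs lets us assume $G=\pm1$. Then $g=2p-1$ and $e^x=p/(1-p)$.

We exclude only the trivial case of instant learning, in which $P_0$ and $P_1$ are singular on $\mathcal F_1$. The state evolves as $x+\xi_t$, where $\xi$ is the log-likelihood ratio. Under each $P_i$ it is a Lévy process, except that conclusive news may send it to $\pm\infty$ at an independent exponential time [JS, Ch. IV]. Let $\Pi$ be its Lévy measure under $P_0$. Under $P_1$ its Lévy measure is $e^y\Pi(dy)$, and it jumps to $+\infty$ at some rate $\lambda\ge0$.

Put $\mathrm{TV}(t)=\sup_{A\in\mathcal F_t}|P_1(A)-P_0(A)|$. Let $v_{n,b}$ be the average payoff when $n$ players all experiment until the state falls below $b$. Let $I=I_n$ be the infimum of $\xi$ up to an independent exponential time $\mathbf e$ of rate $r/n$.

**Proposition 2.** *We have $V_n=v_{n,b_n}$ and $\{V_n>0\}=\{x>b_n\}$, where*
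$$
b_n=-\int_0^\infty e^{-rt/n}\,\mathrm{TV}(t)\,\frac{dt}{t}=\log E_0e^{I}.\tag{3}
$$
*Moreover,*
$$
v_{n,b}(x)=pP_1(x+I\ge b)-(1-p)P_0(x+I\ge b)=(1-p)E_0\big[e^{x+I-b_n}-1;\ x+I\ge b\big].\tag{4}
$$

Without bad-news jumps, $-I$ is exponential under $P_0$ with some rate $\alpha$. Then $e^{b_1}=\alpha/(1+\alpha)$, which is the form of the cut-off in [CS].

In the *discrete game* of [HKR], each player chooses an arm at times $0,\Delta,2\Delta,\dots$. Actions and payoffs are public, strategies may be mixed and may depend on the entire history, and there is a public randomization device. Let $\overline W^\Delta(x)$ be the highest average payoff in a perfect Bayesian equilibrium (PBE). Consider the condition
$$
\int_0^1P_0(\xi_t\ge0)\,\frac{dt}t=\infty.\tag{R}
$$
When (R) fails, define
$$
\mathcal Jv(x)=\int_{(0,\infty)}v(x+y)(pe^y+1-p)\,\Pi(dy)+p\lambda v(\infty),\tag{5}
$$
$$
\Gamma(b)=rg(b)+N\mathcal Jv_{N,b}(b)-(N-1)\mathcal JV_1(b),\qquad b_N\le b\le b_1.\tag{6}
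$$

**Theorem 3.** *As $\Delta\to0$, $\overline W^\Delta\to v_{N,\hat b}$ uniformly, where*
$$
\hat b=\begin{cases}b_N&\text{if (R) holds,}\\ \min\{b\in[b_N,b_1]:\Gamma(b)\ge0\}&\text{otherwise.}\end{cases}
$$
*The limit is the first-best payoff $V_N$ if and only if (R) holds or $\xi$ has no upward jumps larger than $b_1-b_N$. Conclusive good news counts as an infinite jump.*

Condition (R) holds if $\xi$ has unbounded variation, with or without a Brownian part. It also holds if $\xi$ has bounded variation and positive drift, or is compound Poisson.

For example, suppose all information comes from jumps with finite total rates. Then (R) says that the total rate is at least as high for the bad type as for the good type. So efficiency is attainable in the limit in every breakdown model of [KR15], conclusive or not.

Unlike the equilibria of [HKR], ours may use player-specific punishments. We do not claim strong symmetry.

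## 3. Proof of Theorem 1

Put
$$
f(u,c)=\max\{c,(u+c)/N\},\qquad M_t=E[1+2|G|\mid\mathcal F_t].
$$
The equilibrium conditions will reduce to the obstacle problem $\min\{u,\,rf(u,c)-\mathcal Lu\}=0$, where $\mathcal L$ is the generator of the belief. We treat this problem in martingale form, so no smoothness is needed.

For an adapted càdlàg process $Y$ with $|Y|\le M$, set
$$
\widehat Y_t=Y_t-r\int_0^tf(Y_s,c_s)\,ds,\qquad \tau_t^\varepsilon=\inf\{s\ge t:Y_s\le\varepsilon\}.
$$
Call $Y$ a *supersolution* if $Y\ge0$ and $\widehat Y$ is a supermartingale. Call it a *subsolution* if $\widehat Y$ is a submartingale on $[t,\tau_t^\varepsilon]$ for all $t$ and all $\varepsilon>0$. By right-continuity, these intervals with rational $t,\varepsilon$ cover $\{Y>0\}$ up to countably many times.

**Lemma 4.** *Every subsolution $Y$ lies below every supersolution $Y'$.*

*Proof.* Fix $0<\eta\le1/2$. We claim that for $v\ge0$ and $M\ge2|c|$,
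$$
f((1-\eta)v+\eta M,c)\ge(1-\eta)f(v,c)+\eta^2M/N.\tag{7}
$$
The second entry of the maximum on the left is at least $(1-\eta)(v+c)/N+\eta M/(2N)$. The average of the two entries, with weight $\eta N/(N-1)$ on the second, is at least $(1-\eta)c+\eta^2M/(N-1)$. This proves (7).

Let $H=Y-(1-\eta)Y'-\eta M$ and $\rho=\inf\{s\ge t:H_s\le0\}$. Then $\rho\le\tau_t^\eta$. Since $f$ is nondecreasing in $u$, (7) gives, for $t'>t$,
$$
H_t+\frac{r\eta^2}{N}E\Big[\int_t^{\rho\wedge t'}M_s\,ds\,\Big|\,\mathcal F_t\Big]\le E[H_{\rho\wedge t'}\mid\mathcal F_t]\le E[M_{t'}1_{\{\rho>t'\}}\mid\mathcal F_t].
$$
The conditional expectation on the left is at least $t'-t$ times the one on the far right. Taking $t'$ large gives $H_t\le0$. Now let $\eta\to0$. ∎

### Construction of the value

For progressive $Y\ge0$, let $\Phi Y$ be the càdlàg version of
$$
\operatorname*{ess\,sup}_{\tau\ge t}E\Big[\int_t^\tau qe^{-q(s-t)}\min\{g_s,Y_s+Ng_s\}\,ds\,\Big|\,\mathcal F_t\Big].
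$$
Then $0\le(\Phi Y)_t\le E[G^+\mid\mathcal F_t]$. The map $\Phi$ is monotone and commutes with increasing limits. Hence its iterates from $0$ increase to a process with a càdlàg version $U$ satisfying $U=\Phi U$.

Write $h_s=qe^{-qs}\min\{g_s,U_s+Ng_s\}$. Then $\Sigma_t=e^{-qt}U_t+\int_0^th_s\,ds$ is the Snell envelope of the continuous process $\int_0^th_s\,ds$. It is a supermartingale, and a martingale from any time until the next zero of $U$ [EK].

Replacing $\tau$ by $\tau\vee t'$ shows that $\Sigma_t+\int_0^th_s^-ds$ is a submartingale. So the compensator of $\Sigma$ is absolutely continuous. Since $q(U-\min\{g,U+Ng\})=rf(U,c)$, we obtain
$$
dU=r\beta\,dt+d(\text{martingale}),\qquad \beta\le f(U,c),\quad\text{with equality a.e. on }\{U>0\}.\tag{8}
$$
Thus $U$ is both a subsolution and a supersolution. The same argument applies to any fixed point of $\Phi$, so the fixed point is unique by Lemma 4.

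The one-agent value process $V$ satisfies $V\ge g^+$. Where it is positive, it has drift $r(V+c)\ge rf(V,c)$. It is therefore a subsolution, and $U\ge V\ge g^+$.

The posterior is a time-homogeneous Markov process with a Borel transition function. Each Snell envelope above is the increasing limit of its versions on finite dyadic grids, which are computed by backward induction. So each iterate is, for a.e. $t$, a fixed Borel function of $\pi_t$. Passing to the limit gives $U_t=u(\pi_t)$ a.e., where $u$ solves (2). Uniqueness for (2) follows from uniqueness for $\Phi$.

### Existence of the equilibrium

For every $k\in[0,1]$,
$$
\big(k+(N-1)\kappa^*\big)f(U,c)\le U+kc,\quad\text{with equality at }k=\kappa^*.\tag{9}
$$
If $U\le(N-1)c$, this holds because $f=c$ and $(N-1)\kappa^*c=U$. Otherwise $U>0$, because $U\ge g^+$. Then $\kappa^*=1$ and $f=(U+c)/N\ge c$, which again gives (9).

Let one player use an arbitrary strategy $k$ against $\kappa^*$ from time $\sigma$. Put
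$$
\zeta_j=\inf\{t\ge\sigma:D_{\sigma,t}<1/j\}.
$$
These bounded stopping times increase to $\zeta=\inf\{t:D_{\sigma,t}=0\}$. On $[\sigma,\zeta_j]$, the factor $D$ is absolutely continuous and at least $1/j$, and $K>0$ a.e. By (8) and (9),
$$
U_\sigma\ge E\Big[\int_\sigma^{\zeta_j}rD_{\sigma,t}\frac{k_t}{K_t}g_t\,dt+D_{\sigma,\zeta_j}U_{\zeta_j}\,\Big|\,\mathcal F_\sigma\Big].\tag{10}
$$
Since $U\ge0$, letting $j\to\infty$ shows that the player earns at most $U_\sigma$.

If $k=\kappa^*$, then $K>0$ implies $U>0$, so (10) is an equality. At $\zeta_j$, either $D=1/j$, or $1/\kappa^*$ is integrable on no right neighbourhood. In the second case $U_{\zeta_j}=0$ by right-continuity. The last term in (10) is therefore at most $M_{\zeta_j}/j$, and $\kappa^*$ earns exactly $U_\sigma$. This proves (a).

### Uniqueness

Let $\kappa$ be any symmetric equilibrium, and put $a=(N-1)\kappa$. Its continuation payoff $Y$ is the optional projection of $GZ$, where
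$$
Z_t=q\int_t^\infty D_{t,s}\,ds\in[0,1].
$$
By monotone convergence $Z$ is càdlàg, and hence so is $Y$ [DM, Ch. VI]. Playing safe guarantees zero, so $Y\ge0$.

Consider the deviation that plays a constant $k\in(0,1]$ on an interval and then returns to $\kappa$. With $D^k_t=\exp(-r\int_0^t ds/(k+a_s))$, its unprofitability says that
$$
D^k_tY_t+\int_0^trD^k_s\frac{k}{k+a_s}g_s\,ds
$$
is a supermartingale. So $Y$ is a special semimartingale. Its predictable finite-variation part $A$ satisfies
$$
dA\le r\,\frac{Y+kc}{k+a}\,ds=r\Big(c+\frac{Y-ac}{k+a}\Big)ds\qquad\text{for all }k\in(0,1].\tag{11}
$$
(Take rational $k$ first, then use continuity in $k$.)

Fix $t$, and define $\zeta_j$ and $\zeta$ as above for the equilibrium profile started at $t$. On $[t,\zeta_j]$ we have $\kappa>0$ a.e., and $D_{t,s}Y_s+q\int_t^sD_{t,v}g_v\,dv$ is a martingale. Hence (11) holds there with equality at $k=\kappa$. So $\kappa$ minimizes $(Y-ac)/(k+a)$ over $(0,1]$, and therefore
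$$
Y\ge ac,\qquad\text{and }\kappa=1\text{ if }Y>ac.\tag{12}
$$
Whether or not $Y=ac$, it follows that $dA=rf(Y,c)\,ds$ on $(t,\zeta_j]$.

Next, $Z_{\zeta_j}\le\min\{1,q(\zeta-\zeta_j)\}$, and $\zeta$ is measurable for $\bigvee_j\mathcal F_{\zeta_j}$. Hunt's lemma (dominated convergence along increasing $\sigma$-fields) gives $Y_{\zeta_j}\to0$ on $\{\zeta<\infty\}$. So every bounded part of $[t,\tau_t^\varepsilon]$ lies in some $[t,\zeta_j]$, and $Y$ is a subsolution.

By (11), the singular part of $dA$ is nonpositive. On $\{Y=0\}$, (11) with $k=1$ bounds the density of $dA$ by $rc/(1+a)\le rf(0,c)$. So $Y$ is also a supersolution. The bound $|Y|\le M$ justifies removing localization in both statements.

Lemma 4 now gives $Y=U$. By (12), $\kappa=\kappa^*$ a.e. on $\{U>0\}$, and the set $\{U=0<c\}$ meets $[t,\zeta)$ in a null set. This proves (b).

### Large populations

We showed that $u_N\ge V_1$, and $u_N\le V_N$ is clear from (2). For $u\ge g^+$, the function $f(u,c)$ decreases with $N$. So the $N$-player value is a subsolution for $N+1$ players, and $u_N\le u_{N+1}$.

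We also have $c^+\le f(U,c)\le c^++M/N$. With $\tau$ the first zero of $U$, (8) gives
$$
u_N\le E\Big[G^+1_{\{\tau>t\}}-r\int_0^{\tau\wedge t}c_s^+ds\Big].
$$
Letting $t\to\infty$ gives $u_N\le u_\infty$. For any stopping time $\tau$, (8) gives
$$
u_N\ge E\Big[g_t^+1_{\{\tau>t\}}-r\int_0^{\tau}c_s^+ds\Big]-\frac{rt\,EM_0}{N}.
$$
Let $N\to\infty$ and then $t\to\infty$. By the law of large numbers $G$ is $\mathcal F_\infty$-measurable, so $g_t\to G$ in $L^1$. Hence $u_N\uparrow u_\infty$.

Finally, $EG^+-u_\infty\ge E\min\{G^+,r\int_0^\infty c_t^+dt\}$. This is positive if the event in (c) has positive probability. If it has probability zero, $\tau=\inf\{t:g_t<0\}$ attains $EG^+$. ∎

## 4. Two types: preliminaries

Let $Q_t$ be the belief semigroup, which is Feller on $[-\infty,\infty]$. Put
$$
Q=Q_\Delta,\qquad\delta=e^{-r\Delta},\qquad\gamma=(1-\delta)c.
$$
In a period with $K$ experimenters, each of them pays $\gamma$ and the state moves by $Q^K$. Note that $Q\gamma=\gamma$ and $|\gamma|\le1-\delta$. Constants $C$ do not depend on $\Delta$ or on the state.

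We use four standard facts.

**(L1)** We have $E(p_t-p)^2\le Ct$. Indeed, the Hellinger affinity is multiplicative, so $E\sqrt{p_t(1-p_t)}=e^{-Ct}\sqrt{p(1-p)}$, and $\sqrt{p(1-p)}$ is uniformly concave. Consequently $\mathrm{TV}(t)\le C\sqrt t$, and $|Q_t\chi-\chi|\le C_\chi t$ whenever $\chi$ is $C^2$ in $p\in[0,1]$.

**(L2)** Away from $0$, the measures $t^{-1}P_i(\xi_t\in\cdot)$ converge weakly to the jump measure as $t\to0$ [S, Cor. 8.9]. In particular, if $B$ is continuous and vanishes on $[-\infty,b+\varepsilon]$, then $Q_tB(x)/t\to\mathcal JB(b)$ as $(t,x)\to(0,b)$.

**(L3)** Unless $\xi$ is compound Poisson (possibly constant) before conclusive news, $P_i(\xi_t=0)=O(t)$ [S, Thm. 27.4].

**(L4)** Suppose (R) fails. By (L1) it also fails under $P_1$. By Rogozin's theorems [S, §47], under each $P_i$ the first passage time of $\xi$ above $0$ is a.s. positive, and $\xi$ has bounded variation and nonpositive drift. With (L3), this gives $P_i(\xi_t\ge0)\to0$ as $t\to0$.

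**Proof of Proposition 2.** Let $I^\Delta$ be the minimum of $\xi$ over the multiples of $n\Delta$ in $[0,\mathbf e]$. Then $I^\Delta\ge I$ and $I^\Delta\to I$ a.s. The Sparre Andersen identity [F, XII.7], extended to infinite steps by truncation, gives
$$
P_i(I^\Delta=0)=(1-\delta)\exp\sum_{j\ge1}\frac{\delta^j}{j}P_i(\xi_{jn\Delta}\ge0).\tag{13}
$$
Split the walk at the first time it attains its minimum $y$. The part up to that time has likelihood ratio $e^y$, and the remainder contributes the factor (13). Since $(P_1-P_0)(\xi_t\ge0)=\mathrm{TV}(t)$, we get, for finite $y$,
$$
P_1(I^\Delta\in dy)=e^{y-b_n^\Delta}P_0(I^\Delta\in dy),\qquad b_n^\Delta=-\sum_{j\ge1}\frac{\delta^j}j\mathrm{TV}(jn\Delta).
$$
The function $\mathrm{TV}$ is monotone and $O(\sqrt t)$, so $b^\Delta_n\to b_n$. Hence $P_1(I\in dy)=e^{y-b_n}P_0(I\in dy)$. This yields (4) and the second equality in (3).

The function $V_n$ is convex and Lipschitz in $p$, nonnegative, and zero at $p=0$. Its stopping set is therefore a lower interval, so $V_n=\sup_bv_{n,b}$. By (4), the supremum is attained at $b_n$ and is positive exactly when $x>b_n$. ∎

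The same proof solves the discrete stopping problem $V_n^\Delta=(\delta Q^nV_n^\Delta-\gamma)^+$, with $I^\Delta$ and $b_n^\Delta$ in place of $I$ and $b_n$. These values are equi-Lipschitz in $p$, so $V_n^\Delta\to V_n$ uniformly.

For $|\varepsilon|<1$, let $V_n[\varepsilon]$ denote (1) with $G+\varepsilon$ in place of $G$. Its cut-off is $b_n+\log\frac{1-\varepsilon}{1+\varepsilon}$. The supermartingale property of the value gives
$$
h:=V_n[\varepsilon]+c-\varepsilon\ge0,\qquad Q^Kh\le\delta^{-K/n}h.\tag{14}
$$

We also need the inequality
$$
V_N<(N-1)c\quad\text{on }[-\infty,b_1].\tag{15}
$$
By (3), $b_N<b_1<0$. Since $\mathrm{TV}(Nt)\le N\,\mathrm{TV}(t)$, we also have $b_N\ge Nb_1$. Hence $1-e^{b_N}<N(1-e^{b_1})$. For $b_N\le x\le b_1$, (4) now gives
$$
V_N+c=(1-p)E_0(1-e^{x+I-b_N})^+\le(1-p)(1-e^{b_N})<N(1-p)(1-e^x)=Nc.
$$
For $x<b_N$, (15) is trivial.

By continuity, we can fix $b_1<z_1<z_2<0$ and $\varepsilon_0>0$ such that
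$$
(N-1)c-V_N\ge\varepsilon_0\quad\text{on }[-\infty,z_2].
$$
Fix also a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ for $x\le z_1$ and to $1$ for $x\ge z_2$.

## 5. Equilibrium payoff sets

For a correspondence $\mathcal W$ from states to $\mathbb R^N$, let $Q^K\mathcal W(x)$ be the set of $Q^K(x,\cdot)$-integrals of its measurable selections. Consider the finite games with payoff vectors
$$
\mathbf a\in\{0,1\}^N\longmapsto-\gamma(x)\mathbf a+\delta v(\mathbf a),\qquad v(\mathbf a)\in Q^{|\mathbf a|}\mathcal W(x).\tag{16}
$$
Let $\mathcal B\mathcal W(x)$ be the convex hull of the Nash payoffs of all these games. Put
$$
\mathcal W_0(x)=\Big\{y:\ \min_iy_i\ge V_1^\Delta(x),\ \ \frac1N\sum_iy_i\le V_N(x)\Big\}.
$$
Call $\mathcal W$ *admissible* if it has a closed graph, has nonempty convex permutation-invariant values, and satisfies $\mathcal B\mathcal W\subset\mathcal W\subset\mathcal W_0$.

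**Lemma 5.** *The correspondences $\mathcal W_j=\mathcal B^j\mathcal W_0$ are admissible. They decrease to the PBE payoff correspondence $\mathcal E$, which is admissible and satisfies $\mathcal B\mathcal E=\mathcal E$.*

*Proof.* Take continuations in $\mathcal W_0$. Playing safe yields at least $0$. Playing risky yields at least $\delta QV_1^\Delta-\gamma$, because $V_1^\Delta$ is convex in $p$. Moreover, (14) and $\delta^{1-K/N}\le K/N+(1-K/N)\delta$ give $\delta Q^KV_N-\gamma K/N\le V_N$. Thus $\mathcal B\mathcal W_0\subset\mathcal W_0$. All PBE payoffs lie in $\mathcal W_0$, since a player can ignore the others and the average cannot exceed the planner's value.

The rest is the argument of [APS]. The support function of $Q^K\mathcal W$ is the integral of that of $\mathcal W$. So $Q^K$ preserves closed graphs, by the Feller property, and commutes with decreasing intersections. Nash equilibria of finite games exist, and the Nash correspondence has a closed graph. It follows that each $\mathcal W_j$ is admissible and that $\bigcap_j\mathcal W_j$ is a fixed point of $\mathcal B$.

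By induction, this fixed point contains all PBE payoffs. Conversely, measurable selection [Me] and public randomization decompose each of its points period by period into the games (16). The one-shot deviation principle makes the resulting profile a PBE. ∎

For admissible $\mathcal W$, let $\overline w$ be the largest average payoff and $\underline w$ the smallest individual payoff. Put
$$
d=\overline w-\underline w,\qquad S=\delta(Q\underline w-\underline w)-\gamma,\qquad Tw=\delta Q^Nw-\gamma.
$$
The convex set $Q^K\mathcal W$ contains the constant vector $Q^K\overline w$. For each $i$ it contains a vector with $i$th coordinate $Q^K\underline w$, and no vector in it has a smaller coordinate. In the constructions below, a unilateral deviator always receives this worst continuation.

All estimates below hold for small $\Delta$, **uniformly over admissible $\mathcal W$**. We use the following *maximum principle*: a bounded function $Y$ is nonpositive if $Y\le\max_{1\le K\le N}\delta Q^KY$ on $\{Y>0\}$. The same holds if $Y\le QY-\varepsilon$ on $\{Y>0\}$ for some $\varepsilon>0$.

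Call $K\in\{1,\dots,N\}$ *stable* at a state if $Q^{K-1}S\ge0$ and either $K=N$ or $Q^KS\le0$.

**Lemma 6.** *Wherever $\underline w>0$, the following hold.*

(a) *$S\ge\min\{(1-\delta)\underline w,\ \delta d\}\ge0$. In particular, a stable $K$ exists.*

(b) *For every stable $K$,*
$$
\underline w\le\delta Q^K\underline w-\gamma,\qquad \overline w\ge\delta Q^K\overline w-\frac KN\gamma,\qquad d\ge\delta Q^Kd+\frac{N-K}N\gamma^+.
$$

(c) *If $N$ is the least stable number, then $d\ge\delta Q^Nd+(1-\delta)\big((N-1)c-\underline w\big)$.*

*Proof.* (a) Suppose not. Let everyone play safe. Mix the best symmetric continuation with player 1's worst so that his payoff is $\delta\underline w+S^+$. This is possible because $S^+\le\delta d$. The others receive at least as much, and a deviation yields $\delta\underline w+S$. So we have a Nash equilibrium in which player 1 receives less than $\underline w$. This contradicts $\mathcal B\mathcal W\subset\mathcal W$.

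(b) We have $Q^jS=\delta Q^{j+1}\underline w-\delta Q^j\underline w-\gamma$. So a profile with a stable number of experimenters is a Nash equilibrium for every choice of on-path continuation. Giving an experimenter his worst continuation proves the first inequality. Using the best symmetric continuation proves the second.

Subtracting gives the third, unless $\gamma<0$ and $K<N$. In that case, give a non-experimenter his worst continuation. This yields $\underline w\le\delta Q^K\underline w$, which suffices.

(c) Here $Q^jS\ge0$ for all $j<N$. Summing gives $\delta Q^N\underline w\ge\delta\underline w+N\gamma$. Insert this into $\overline w\ge T\overline w$. ∎

The next lemma is the key step. It shows that above $b_1$, free-riding costs the best equilibrium almost nothing. The idea is that a state where full effort cannot be enforced creates a gap between the best and worst payoffs, and that gap enforces full effort earlier.

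**Lemma 7.** *Fix $b'>b_1$, and put $\widetilde w=\overline w+N^2\min\{d,1-\delta\}$. Then*
$$
\widetilde w\ge T\widetilde w-C\Delta^2\quad\text{on }[b',\infty].
$$

*Proof.* We have $S\ge0$ where $\underline w>0$, and in particular for $x>b_1^\Delta$. Where $\underline w=0$ we have $S\ge-(1-\delta)$. By (L1) and Chebyshev's inequality, on $[b',\infty]$,
$$
T\underline w-\delta Q^{N-1}\underline w=Q^{N-1}S\ge-C\Delta^2.\tag{17}
$$

*Case 1: $T\overline w\ge\delta Q^{N-1}\underline w$.* Full effort is enforceable, so $\overline w\ge T\overline w$. By mixing the best symmetric continuation with player 1's worst, we can also enforce it while giving him $\max\{T\underline w,\delta Q^{N-1}\underline w\}$. By (17), $\underline w\le T\underline w+C\Delta^2$. Therefore $d\ge\delta Q^Nd-C\Delta^2$. By concavity the same inequality holds for $\min\{d,1-\delta\}$, and the claim follows.

*Case 2: $T\overline w<\delta Q^{N-1}\underline w$.* By (17), $\delta Q^Nd\le C\Delta^2$ and $Q^{N-1}S<0$. Let $K\le N$ be the largest number with $Q^{K-1}S\ge0$. Then $K<N$ is stable, and $Q^jS<0$ for $K\le j<N$. Summing these inequalities gives $\delta Q^K\underline w\ge\delta Q^N\underline w-(N-K)\gamma$. Lemma 6(b) now yields
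$$
\overline w\ge T\underline w-N\gamma^+,\qquad d\ge\gamma^+/N.
$$
Hence $\widetilde w\ge T\underline w$. Finally, $T\widetilde w\le T\underline w+(1+N^2)\delta Q^Nd\le T\underline w+C\Delta^2$. ∎

**Lemma 8.** *For each sufficiently small fixed $\varepsilon>0$, and then for all small $\Delta$:*

(a) *$\underline w\le V_N[-\varepsilon]+\varepsilon\chi_0$;*

(b) *if (R) fails, $\underline w\le V_1[\varepsilon]$.*

*Proof.* (a) Let $B$ be the right side. Then $B\ge0$, and $B\ge V_N\ge\underline w$ for $x\ge z_2$. For $x\le z_2$, (14) and (L1) give
$$
\delta(QB-B)\le\frac{1-\delta}N(V_N+c+\varepsilon)+C\varepsilon\Delta\le\gamma-\frac{(1-\delta)\varepsilon_0}{2N}.
$$
By Lemma 6(a), $\delta(Q\underline w-\underline w)\ge\gamma$ where $\underline w>0$. Apply the maximum principle to $\underline w-B$.

(b) *Step 1: a gap at low beliefs.* On $\{\underline w>0,\ x\le z_2\}$, take the least stable $K$. Lemma 6(b,c) gives
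$$
\underline w\le\delta Q^K\underline w,\qquad d\ge\delta Q^Kd+\Delta/C.
$$
For a large constant $C_1$, the function $Y=\underline w-\chi_0-C_1d$ therefore satisfies $Y\le\delta Q^KY$ on this set. Elsewhere $Y\le0$. So $Y\le0$ everywhere, and $\underline w\le C_1d$ for $x\le z_1$. Since $\underline w\ge V_1^\Delta$, the gap $d$ is bounded away from zero on $L=[(b_1+z_1)/2,\,z_1]$.

*Step 2: propagating the gap.* Fix $\bar x<\infty$. By (L4), there are $t_0,\varepsilon_1>0$ with
$$
P_1\Big(\xi_{t_0}\le-\varepsilon_1,\ \sup_{s\le t_0}|\xi_s|\le|L|/4\Big)>0.
$$
Repeat this event on a large fixed number of consecutive intervals. From any $x\in[z_1,\bar x]$, the path then spends an interval of length $t_0$ in $L$ before going below $L$.

The chain that moves by $Q^K$, with $K$ the least stable number, samples this path at spacings between $\Delta$ and $N\Delta$. So with probability bounded below it reaches $L$ within $C/\Delta$ steps, without first going below $L$. Iterating $d\ge\delta Q^Kd$ shows that $d$ is bounded away from zero on $[z_1,\bar x]$.

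Thus $\underline w\le Cd$ on $[-\infty,\bar x]$. For small $\Delta$, Lemma 6(a) then gives $\underline w\le\delta Q\underline w-\gamma$ on $\{\underline w>0,\ x\le\bar x\}$.

*Step 3: comparison.* Let $B=V_1[\varepsilon]$ and $h=B+c-\varepsilon$. By (14),
$$
\delta Q^KB-\gamma\le B+(\delta^{1-K}-1)h-(1-\delta)\varepsilon.
$$
The right side is at most $B$ when $K=1$. Since $h\to0$ as $x\to\infty$, we can choose $\bar x$ independently of $\Delta$ so that it is at most $B$ for all $K\le N$ and $x>\bar x$. Apply the maximum principle to $\underline w-B$, using Step 2 below $\bar x$ and Lemma 6(b) above it. ∎

## 6. The stopping boundary when (R) fails

Assume throughout this section that (R) fails, and let $n\in\{1,N\}$. By (L4), under $P_1$ we can write $\xi=\xi^\uparrow-\xi^\downarrow$ with independent subordinators. Here $\xi^\uparrow$ has no drift, and its jump measure $\Pi^\uparrow$ on $(0,\infty]$ includes conclusive news. Put $F(y)=P_1(I_n\ge-y)$.

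**Lemma 9.** *The function $F$ is subadditive and continuous, $F(0)=0$, and $\int F\,d\Pi^\uparrow<\infty$.*

*Proof.* We have $F(y)=E_1[1-e^{-r\sigma_y/n}]$, where $\sigma_y$ is the first passage time below $-y$. The strong Markov property gives subadditivity. By (L4), $F(0+)=F(0)=0$, and continuity follows.

Also by (L4), the times of new strict maxima of $\xi$ form a possibly terminating renewal process with positive gaps. Their expected number before $\mathbf e$ is therefore finite. By the compensation formula and time reversal, this number is at least
$$
(r/n+\lambda)^{-1}\int P_1(-I_n<z)\,\Pi^\uparrow(dz).
$$
Finally, $F(z)\le2F(z/2)\le2P_1(-I_n<z)$. ∎

For $b\ge b_n$, it follows from (4) that $v_{n,b}$ is continuous and that $0\le v_{n,b}(b+y)\le F(y)$. In particular $\mathcal Jv_{n,b}(b)$ is finite.

**Lemma 10.** *Along a sequence $\Delta\to0$, let $w^\Delta\ge0$ be bounded Borel functions that vanish below $a^\Delta$, where $a^\Delta\to a\in[b_n,\infty)$. Suppose that*
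$$
w^\Delta\le\max_{1\le K\le n}\Big(\delta Q^Kw^\Delta-\frac Kn\gamma\Big)\quad\text{on }\{w^\Delta>0\}.
$$

(a) *If $x^\Delta\to x$, then $\limsup w^\Delta(x^\Delta)\le v_{n,a}(x)$.*

(b) *There are positive numbers $y^\Delta\to0$ such that, for any $x^\Delta\in[a^\Delta,a^\Delta+y^\Delta]$ and $1\le K\le n$,*
$$
\limsup\Delta^{-1}Q^Kw^\Delta(x^\Delta)\le K\,\mathcal Jv_{n,a}(a).
$$

*Proof.* Use a maximizing $K$ in each period until $w^\Delta=0$, and let $\tau^\Delta$ be the total amount of data collected. By the mixture argument after (1),
$$
w^\Delta\le\sup_{\tau\le\tau^\Delta}E\big[G(1-e^{-r\tau/n})\big]\le P_1(\tau^\Delta>\mathbf e).\tag{18}
$$

(a) For infinite $x$, use $w^\Delta\le V_n$. For finite $x$, let $\sigma=\inf\{t:x+\xi_t<a\}$. Right-continuity of paths gives $\limsup\tau^\Delta\le\sigma$. So the upper limit of $w^\Delta(x^\Delta)$ is at most $\sup_{\tau\le\sigma}E[G(1-e^{-r\tau/n})]$. This equals $v_{n,a}(x)$, because continuing from $\tau$ to $\sigma$ has value $v_{n,a}\ge0$.

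(b) Start at $a^\Delta+y$ with $y\ge0$, and put $\ell=n\Delta$. Suppose $\tau^\Delta>\mathbf e+\ell$. Then for each $s\le\mathbf e$, a period starts during $[s,s+\ell]$ at a state at least $a^\Delta$. Hence
$$
y+\xi^\uparrow_\ell+\big(\xi^\uparrow_{s+\ell}-\xi^\uparrow_\ell-\xi^\downarrow_s\big)\ge0\qquad\text{for all }s\le\mathbf e.
$$
The process in parentheses is a copy of $\xi$ independent of $\xi^\uparrow_\ell$. So (18) and Lemma 9 give
$$
w^\Delta(a^\Delta+y)\le E_1F(y+\xi_\ell^\uparrow)+r\Delta\le F(y)+\ell\int F\,d\Pi^\uparrow+r\Delta\le F(y)+C\Delta.\tag{19}
$$
By (L4) and Lemma 9, we can choose $y^\Delta$ so that $F(y^\Delta)\le\Delta^2$ and $P_i(\xi_{K\Delta}\ge-y^\Delta)\to0$ for all $i$ and $K$.

Split $Q^Kw^\Delta(x^\Delta)$ according to whether $\xi_{K\Delta}\le\varepsilon$. Upward jumps are no more frequent under $P_0$ than under $P_1$. So, by (19) and subadditivity, the part with $\xi_{K\Delta}\le\varepsilon$ is at most
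$$
K\Delta\int F(z\wedge\varepsilon)\,\Pi^\uparrow(dz)+o(\Delta).
$$
By (a) and (L2), the other part is at most $K\Delta\,\mathcal Jv_{n,a}(a)+o(\Delta)$. Let $\varepsilon\to0$, using dominated convergence. ∎

**Lemma 11.** *The number $\hat b$ is well defined, and $\Gamma>0$ on $(\hat b,b_1)$. Moreover, $\hat b=b_N$ if and only if $\lambda=0$ and $\Pi((b_1-b_N,\infty))=0$.*

*Proof.* At $b_n^\Delta$ we have $\delta Q^nV_n^\Delta=\gamma$. Divide by $\Delta$ and let $\Delta\to0$. Lemma 10(b) bounds the left side from above. Fact (L2) and $V_n^\Delta\to V_n$ give the matching lower bound. Hence
$$
rg(b_n)+n\mathcal JV_n(b_n)=0\qquad(n=1,N).\tag{20}
$$
It follows that
$$
\Gamma(b_N)=-(N-1)\mathcal JV_1(b_N),\qquad\Gamma(b_1)=N\mathcal J(v_{N,b_1}-V_1)(b_1).
$$
The functions $v_{N,b_1}$ and $V_1$ both have the form $g+E[e^{-r\sigma/n}c(x+\xi_\sigma)]$, with the same passage time $\sigma$. So $v_{N,b_1}>V_1$ on $(b_1,\infty)$. Thus $\Gamma(b_1)\ge0$, with strict inequality if $\Pi((0,\infty))>0$.

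Writing $\hat v=v/(1-p)$, we have
$$
\frac{\mathcal Jv(b)}{1-p(b)}=\int_{(0,\infty)}\hat v(b+y)\,\Pi(dy)+\lambda e^bv(\infty).
$$
By (4), $\hat v_{N,b}(b+y)$ is affine in $e^b$ and $\hat V_1(b+y)$ is convex in $e^b$. So $\Gamma/(1-p)$ is concave in $e^b$. It is continuous by dominated convergence.

This proves the first two claims when $\Gamma(b_1)>0$. If instead $\Pi((0,\infty))=0$, then $\Gamma/(1-p)=(r+\lambda)e^b-r$ and $\hat b=b_1$. The last claim follows from the formula for $\Gamma(b_N)$, since $\{V_1>0\}=\{x>b_1\}$. ∎

## 7. Proof of Theorem 3

### Upper bound

If (R) holds, the upper bound is just $\overline W^\Delta\le V_N$. Suppose (R) fails. Put
$$
a^\Delta=\inf\{x:\overline W^\Delta(x)>0\}\in[b_N,b_1^\Delta],
$$
and take any subsequence with $a^\Delta\to a$. By Lemma 5, the functions $\overline W^\Delta$ satisfy the hypothesis of Lemma 10 with $n=N$. Choose $x^\Delta\in[a^\Delta,a^\Delta+y^\Delta]$ with $\overline W^\Delta(x^\Delta)>0$.

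This average payoff is attained by a possibly mixed Nash equilibrium of a game (16), with payoff functions $y_i(\mathbf a)$. Let $K=|\mathbf a|$ and $K_{-i}=K-a_i$. We have $EK>0$, since otherwise $\overline W^\Delta(x^\Delta)\le\delta\overline W^\Delta(x^\Delta)$.

A player who experiments with positive probability weakly prefers to do so, and his payoffs from playing safe are nonnegative. Hence
$$
E[y_i(\mathbf a);K\ge1]\ge E[y_i(0,\mathbf a_{-i});K_{-i}\ge1]\ge E[\delta Q^{K_{-i}}V_1^\Delta;K_{-i}\ge1].
$$
Summing over $i$ gives, at $x^\Delta$,
$$
E\big[N\delta Q^K\overline W^\Delta-K\gamma;\,K\ge1\big]\ge\sum_iE\big[\delta Q^{K_{-i}}V_1^\Delta;\,K_{-i}\ge1\big].
$$
Divide by $\Delta\,EK$. Apply Lemma 10(b) on the left. On the right, use (L2) and $\sum_iK_{-i}=(N-1)K$. In the limit we obtain $\Gamma(a)\ge0$, so $a\ge\hat b$.

By (4), $v_{N,a}\le v_{N,\hat b}$. Lemma 10(a), compactness, and continuity of $v_{N,\hat b}$ now give $\overline W^\Delta\le v_{N,\hat b}+o(1)$ uniformly.

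### Lower bound

Fix $b>\hat b$ close to $\hat b$, with $b<b_1$ if $\hat b<b_1$. Choose $\eta_b\in(0,1)$ so that $\underline v:=V_N[-\eta_b]$ has cut-off $b$.

For small $\eta\in(0,\eta_b)$, let $\phi=\phi^\Delta$ be the payoff of the discrete $N$-player rule with cut-off $b$ when $G$ is replaced by $G-\eta$. As in (4),
$$
\phi(x)=(1-p)E_0\big[(1-\eta)e^{x+I^\Delta-b_N^\Delta}-1-\eta;\ x+I^\Delta\ge b\big].
$$
For small $\Delta$, the integrand is nonnegative and nondecreasing in $x+I^\Delta$. So $\phi/(1-p)$ is nondecreasing in $x$. Since $I^\Delta\ge I$, we also have, uniformly,
$$
\phi\ge\max\{v_{N,b}-\eta,\ \underline v\}-o(1).\tag{21}
$$
In addition,
$$
\phi=0\text{ below }b,\qquad T\phi=\phi+\eta(1-\delta)\text{ on }[b,\infty].\tag{22}
$$

We will show that
$$
\overline W^\Delta\ge\phi-N^2(1-\delta)\quad\text{for small }\Delta.\tag{23}
$$
This suffices. Indeed, (4) gives
$$
0\le v_{N,\hat b}-v_{N,b}\le(e^{b-b_N}-1)P_0(\hat b\le x+I<b).
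$$
The right side tends to zero uniformly as $b\downarrow\hat b$. If (R) holds, this is because $\hat b=b_N$. If (R) fails, it is because $I$ has no finite atoms, by Lemma 9. So we may let $\eta\to0$ and $b\downarrow\hat b$ in (21).

If $\hat b=b_1$, apply Lemma 7 to $\mathcal E$ with $b'=b$. By (22) and the maximum principle, $\widetilde w\ge\phi$, which gives (23). So assume $\hat b<b<b_1$.

*Step 1: incentives at the cut-off.* We find a continuous function $B$ and numbers $b<b''<b_1<b'$ such that, for small $\eta$ and then small $\Delta$:

1. $\underline w\le B$ for every admissible $\mathcal W$;
2. $B<\underline v$ on $(b,b']$;
3. $\phi\ge Q^{N-1}B$ on $[b,b'']$.

Suppose first that (R) holds. Take $B$ from Lemma 8(a), take $b'=z_1$, and take $b$ so close to $b_N$ that $\eta_b<\varepsilon$. Properties 1 and 2 hold. The function $B$ vanishes up to some point above $b$, so $Q^{N-1}B=O(\Delta)$ near $b$ by (L1).

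On the other hand, $\phi(b)$ is at least a positive constant times $P_0(I^\Delta=0)$. The sum in (13) tends to infinity as $\Delta\to0$. For compound Poisson $\xi$, this follows from $P_0(\xi_t\ge0)\ge e^{-Ct}$. Otherwise it follows from (R), (L3) and Fatou's lemma, since $t\mapsto P_0(\xi_t>0)$ is lower semicontinuous. So $\phi(b)/\Delta\to\infty$, and property 3 follows from the monotonicity of $\phi/(1-p)$.

Suppose now that (R) fails. Take $B=V_1[\varepsilon]$, so that property 1 is Lemma 8(b). Choose $b'>b_1$ with $V_1<\underline v$ on $(b,b']$. For small $\varepsilon$, $B$ vanishes below $(b+b_1)/2$, and $B\le V_1+\varepsilon$ gives property 2. By (21), (22) and (L2),
$$
\liminf_{\Delta\to0}\frac{\phi(b)}\Delta-(N-1)\mathcal JB(b)\ge r(g(b)-\eta)+N\mathcal J\big[(v_{N,b}-\eta)^+\big](b)-(N-1)\mathcal JB(b).
$$
As $\eta,\varepsilon\to0$, the right side tends to $\Gamma(b)$, which is positive by Lemma 11. Property 3 follows from (L2) and the monotonicity of $\phi/(1-p)$.

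*Step 2: induction.* Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ below $b_1$ and to $1$ above $b'$. Put
$$
\psi=\phi-N^2(1-\delta)\chi.
$$
By (22) and (L1), $T\psi\ge\psi$ on $[b,\infty]$ for small $\Delta$. Combining this with (21) and properties 2 and 3 gives
$$
T\psi\ge\psi\ge Q^{N-1}B\ \text{ on }[b,b'],\qquad\psi\ge B+1-\delta\ \text{ on }[b_1,b'].\tag{24}
$$

We prove by induction that the best average payoff $\overline w_j$ of $\mathcal W_j$ satisfies $\overline w_j\ge\psi$. For $j=0$ we have $\overline w_0=V_N\ge\psi$.

Suppose $\overline w_j\ge\psi$. On $[b,b']$, (24) and property 1 give
$$
T\overline w_j\ge\psi\ge\delta Q^{N-1}\underline w_j.
$$
So full effort is enforceable there, and $\overline w_{j+1}\ge\psi$ on $[b,b']$. The same inequality holds below $b$, where $\psi=0$.

By the second part of (24), $d_{j+1}\ge1-\delta$ on $[b_1,b']$. Hence $\widetilde w_{j+1}\ge\phi$ on $[-\infty,b']$. Above $b'$, Lemma 7 and (22) give
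$$
\phi-\widetilde w_{j+1}\le\delta Q^N(\phi-\widetilde w_{j+1}).
$$
By the maximum principle, $\widetilde w_{j+1}\ge\phi$ everywhere. Therefore $\overline w_{j+1}\ge\phi-N^2(1-\delta)=\psi$ above $b'$, which completes the induction.

Letting $j\to\infty$ and using Lemma 5 gives $\overline W^\Delta\ge\psi$. This proves (23), and with it the convergence in Theorem 3. The limit equals $V_N$ exactly when $\hat b=b_N$, so the efficiency criterion follows from Lemma 11. ∎
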